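\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tle}{\trianglelefteq}

\title{A short proof of Sulzgruber's rim-hook insertion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sulzgruber proved that every reverse plane partition is built in exactly one
way by inserting rim-hooks in lexicographic order. We give a short
self-contained proof, which includes the fact that these insertions never fail
and the description of the inverse map. The non-crossing arguments are replaced
by one observation: a step of the insertion path and a step of the extraction
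path are adjoint maps. The same proof gives a bijection for every ordering of
the columns. One ordering gives Sulzgruber's bijection, and the opposite
ordering gives the Hillman--Grassl correspondence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}
The neighbours of a cell $u=(i,j)\in\Z^2$ are
\[
\n u=(i-1,j),\qquad \e u=(i,j+1),\qquad \s u=(i+1,j),\qquad \w u=(i,j-1).
\]
Its \emph{content} is $c(u)=j-i$. A \emph{diagonal} consists of all cells of
$\Z^2$ with a given content. An array $f\colon\Z^2\to\Z\cup\{\pm\infty\}$ is
\emph{monotone} if $f(u)\le f(\e u)$ and $f(u)\le f(\s u)$ for all $u$.

Fix a partition $\lambda$, identified with its Young diagram, and let
$\lambda'$ be its conjugate. A \emph{reverse plane partition} (RPP) is a
filling of $\lambda$ by nonnegative integers that weakly increases along rows
and columns. We extend it to a monotone array by putting $0$ in the cells with
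a nonpositive coordinate and $\infty$ in all other cells outside $\lambda$.

A \emph{path} is a sequence $P=(u_0,\dots,u_m)$ with
$u_k\in\{\n u_{k-1},\e u_{k-1}\}$. It has \emph{head} $u_0$, \emph{tail} $u_m$
and \emph{length} $m$. Each step raises the content by one. We write $f\pm P$
for the array obtained from $f$ by adding $\pm1$ on the cells of $P$.

For each column $j$ and each row $i$ of $\lambda$ put
\[
a_j=j-\lambda'_j,\qquad b_i=\lambda_i-i .
\]
The $a_j$ strictly increase and the $b_i$ strictly decrease. In
$b_i-a_j=(\lambda_i-j)+(\lambda'_j-i)$, both summands are nonnegative if
$(i,j)\in\lambda$, and both are negative otherwise. Hence
\begin{equation}\label{eq:ab}
(i,j)\in\lambda\iff a_j\le b_i,\qquad\text{and always } a_j\ne b_i+1 .
\end{equation}
For $(i,j)\in\lambda$, the \emph{rim-hook} $h_{ij}$ is the path along the rim
of $\lambda$ from $(\lambda'_j,j)$ to $(i,\lambda_i)$. Its contents run from
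$a_j$ to $b_i$, and we call $j$ its column. A cell of $\Z^2$ is \emph{marked}
if its content is one of the $a_j$. By \eqref{eq:ab}, if $y$ is the last cell
of a row of $\lambda$, then $\e y$ is not marked.

Following Sulzgruber \cite{S1}, a rim-hook $h$ \emph{inserts} into an RPP
$\sigma$ if there is a path $P$ in $\lambda$, with the same tail and length as
$h$, such that
\begin{enumerate}
\item[(I1)] $\sigma+P$ is an RPP;
\item[(I2)] if $u,\n u\in P$, then $\sigma(\n u)=\sigma(u)$;
\item[(I3)] if $u\in P$ and $\e u$ is marked, then $\e u\in P$ and
$\sigma(\e u)=\sigma(u)$.
\end{enumerate}
We say that $h$ \emph{weakly inserts} if only (I1) and (I2) are required. These
two conditions already determine $P$ (Lemma~\ref{lem:move}), and in either case
we write $h*\sigma=\sigma+P$. The \emph{lexicographic order} on rim-hooks is
\[
h_{ij}\le h_{i'j'}\iff j>j',\ \text{ or }\ j=j'\text{ and }i\ge i'.
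\]

An \emph{ascent} of an RPP $\pi$ is a marked cell $z$ with $\pi(\w z)<\pi(z)$.
A \emph{candidate} is an ascent $z\in\lambda$ such that $\e z$ is unmarked or
$\pi(\n z)<\pi(z)$. The \emph{content order} lists cells by decreasing content,
and each diagonal from southeast to northwest. For a candidate $z$, the path
$Q(\pi,z)$ starts at $z$ and continues as follows. From the current cell $v$ it
goes north if $\e v$ is unmarked and $\pi(\n v)=\pi(v)$. Otherwise it goes
east, or stops if $\e v\notin\lambda$.

These are the definitions of \cite{S1}, where they are phrased using four
regions $\mathcal I,\mathcal O,\mathcal A,\mathcal B$ of $\lambda$. To
translate, let $o_1<i_1<\dots<i_r<o_{r+1}$ be the contents of the outer and
inner corners. The bottom cells of the columns have as contents the integers in
$[a_1,o_1]\cup(i_1,o_2]\cup\dots\cup(i_r,o_{r+1}]$. So a cell $u\in\lambda$
lies in $\mathcal A\cup\mathcal O$ exactly when $u$ is marked, and in
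$\mathcal I\cup\mathcal A$ exactly when $\e u$ is marked.

\begin{theorem}[Sulzgruber {\cite[Theorems 3, 4 and 5]{S1}}]\label{thm:A}
Order the rim-hooks of $\lambda$ lexicographically.
\begin{enumerate}
\item[(i)] If $h_1\le\dots\le h_t$, then $h_k$ inserts into
$h_{k+1}*\dots*h_t*0$ for every $k$.
\item[(ii)] Every RPP $\pi$ equals $h_1*\dots*h_t*0$ for exactly one sequence
$h_1\le\dots\le h_t$.
\item[(iii)] If $\pi\neq0$ and $z$ is its first candidate in the content order,
then $h_1$ has the same tail and length as $Q(\pi,z)$, and
$h_2*\dots*h_t*0=\pi-Q(\pi,z)$.
\end{enumerate}
\end{theorem}

\subsection{Previous work}
The hook-length generating function for RPPs is due to Stanley \cite{St}.
Hillman and Grassl \cite{HG} proved it bijectively, and Gansner \cite{Ga}
refined it by traces. Theorem~\ref{thm:A} was announced in \cite{S1} without
proof. The proofs are described there as ``slightly more involved than the
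proof of Hillman and Grassl'', and as relying, among other arguments, on the
fact that certain paths cannot cross. They are given in
\cite[Sections 3--6]{S2}, which treats insertion into an arbitrary RPP, then
the factors of an RPP, and then lexicographic factorisations.

The resulting bijection has other descriptions. It equals the piecewise-linear
map of Pak \cite{Pak} (see also Hopkins \cite{Ho}). That map is easily seen to
be bijective, but its identification with rim-hook insertion
\cite[Section 7]{S2} builds on Sulzgruber's analysis. Garver and Patrias
\cite{GP} describe the bijection by RSK, using Knuth equivalence and Greene's
theorem, and their identification uses Sulzgruber's inverse algorithm. Garver,
Patrias and Thomas \cite{GPT} and Dequ\^ene \cite{De} use quiver
representations to construct families of bijections, indexed by orientations of
a Dynkin diagram, that contain both RSK and Hillman--Grassl.

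\subsection{What is new}
We prove all three parts of Theorem~\ref{thm:A} from the definitions, using no
outside result. There are three simplifications.
\begin{itemize}
\item We never analyse how two paths meet. The one-step adjunction of
Lemma~\ref{lem:adj} gives a single equivalence (Lemma~\ref{lem:order}), which
serves for well-definedness, uniqueness and existence.
\item The local analysis is done for insertion only. Extraction follows by a
half-turn of the plane (Lemma~\ref{lem:move}).
\item The four regions, the candidates and condition (I3) play no part in the
main argument. A few lines at the end show that (I3) holds automatically and
that the first candidate is just the first ascent.
\end{itemize}
Once (I3) is set aside, the order of the columns is never used. So the same
proof gives the following theorem, which appears to be new.

\begin{theorem}\label{thm:B}
Let $\prec$ be any total order on the columns of $\lambda$. Put
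$h_{ij}\le h_{i'j'}$ if $j\prec j'$, or if $j=j'$ and $i\ge i'$. Then parts
\textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:A} hold for this order and
weak insertion.
\end{theorem}

Some ingredients are borrowed. The two walks below are those of Hillman and
Grassl, and Lemma~\ref{lem:move} is a symmetric form of the local part of their
argument. The plan of removing one rim-hook at a time from a distinguished cell
is that of \cite{HG,S1}. Garver and Patrias \cite[Section 3]{GP} observed that
Sulzgruber's extraction path follows the Hillman--Grassl step rule.

\section{Two walks}

For a monotone array $f$ define maps $D_f,U_f\colon\Z^2\to\Z^2$ by
\[
D_f\,u=\begin{cases}\s u&\text{if }f(\s u)=f(u),\\ \w u&\text{if }f(\s u)>f(u),\end{cases}
\qquad
U_f\,v=\begin{cases}\n v&\text{if }f(\n v)=f(v),\\ \e v&\text{if }f(\n v)<f(v).\end{cases}
\]
Entries weakly decrease under $D_f$ and weakly increase under $U_f$. For cells
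on the same diagonal, write $u\tle v$ if $u$ is weakly southeast of $v$.

\begin{lemma}[Adjunction]\label{lem:adj}
If $c(u)=c(v)+m$ with $m\geq0$, then
\[
D_f^m\,u\tle v\iff u\tle U_f^m\,v .
\]
\end{lemma}

\begin{proof}
By iteration it suffices to treat $m=1$. Then $v$ is on the diagonal of $\s u$.
If $v$ is strictly northwest of $\s u$, both sides are true, whichever steps are
taken. If $v$ is strictly southeast of $\s u$, both are false. If $v=\s u$,
both say that $f(u)=f(v)$.
\end{proof}

Call a cell $u$ \emph{free} for $f$ if $f(u)<f(\e\s u)$. Then
\begin{equation}\label{eq:free}
u\text{ is free}\ \Longrightarrow\ D_f\,u\text{ is free}.
\end{equation}
Indeed, for a south step $f(\s u)=f(u)<f(\e\s u)\le f(\e\s\s u)$, and for a
west step $f(\w u)\le f(u)<f(\s u)=f(\e\s\w u)$.

\begin{lemma}\label{lem:move}
Let $P$ be a path with head $x$ and tail $y$. Let $\sigma$ be an array that is
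finite on $P$, and let $\pi=\sigma+P$. The following are equivalent.
\begin{enumerate}
\item[(M)] Both $\sigma$ and $\pi$ are monotone, and every vertical step of $P$
joins equal entries.
\item[(D)] $\sigma$ is monotone, $P$ read from $y$ follows $D_\sigma$,
$\sigma(y)<\sigma(\e y)$, and $\sigma(x)<\sigma(\s x)$.
\item[(U)] $\pi$ is monotone, $P$ read from $x$ follows $U_\pi$,
$\pi(\w x)<\pi(x)$, and $\pi(\n y)<\pi(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ is monotone, then $\pi$ is monotone exactly when
\begin{equation}\label{eq:strict}
\sigma(u)<\sigma(v)\qquad\text{for all $u\in P$ and
$v\in\{\s u,\e u\}\setminus P$.}
\end{equation}
Assume (M). Then \eqref{eq:strict} gives the two inequalities of (D). Read $P$
from $y$. A south step joins equal entries, and at a west step from $u$ we have
$\sigma(u)<\sigma(\s u)$ by \eqref{eq:strict}. So (D) holds.

Assume (D). Vertical steps join equal entries by the definition of $D_\sigma$,
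so we only need \eqref{eq:strict}. Let $u\in P$. If $\s u\notin P$, then $u=x$
or $D_\sigma u=\w u$, and in both cases $\sigma(u)<\sigma(\s u)$. If
$\e u\notin P$, then either $u=y$, which (D) covers, or $\n u\in P$. Since
$\sigma(y)<\sigma(\e y)$, the cell $y$ is free. By \eqref{eq:free} so is every
cell of $P$, and hence $\n u\in P$ gives
$\sigma(u)=\sigma(\n u)<\sigma(\e u)$.

Finally put $\hat f(u)=-f(-u)$, and let $\hat P$ be the path $-P$, which has
head $-y$ and tail $-x$. Then $\hat\sigma=\hat\pi+\hat P$. Replacing
$(\sigma,P,\pi)$ by $(\hat\pi,\hat P,\hat\sigma)$ preserves (M) and exchanges
(D) with (U). So (M) is also equivalent to (U).
\end{proof}

When $\sigma$ is an RPP and $P$ lies in $\lambda$, condition (M) is exactly
(I1) and (I2).

\section{Ascents}

Fix an order $\prec$ on the columns, and order the rim-hooks as in
Theorem~\ref{thm:B}. Extend $\tle$ to a total order on the marked cells by
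putting the diagonal of content $a_j$ before that of content $a_{j'}$ when
$j\prec j'$. ``First'' and ``before'' refer to this order, and ``before'' is
strict.

All ascents lie in $\lambda$. Indeed, a marked cell outside $\lambda$ either
has entry $0$, or equals $(\lambda'_j+k,j+k)$ with $k\ge1$, and then its west
neighbour has entry $\infty$. In particular the zero RPP has no ascent. Every
RPP $\pi\ne0$ has one, namely the bottom cell of its leftmost nonzero column.
Let $x(\pi)$ be its first ascent, say of content $a_j$.

Iterate $U_\pi$ from $x(\pi)$. The entries visited are positive and weakly
increasing, and $\lambda$ is finite. So the walk consists of a path $Q(\pi)$ in
$\lambda$, followed by cells with entry $\infty$. The step that leaves
$\lambda$ changes the entry, so it is an east step. Thus the tail of $Q(\pi)$
is a cell $y=(i,\lambda_i)$ with $\pi(\n y)<\pi(y)$. Since $a_j\le b_i$, we have
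$(i,j)\in\lambda$ by \eqref{eq:ab}. Define $h(\pi)=h_{ij}$. This is the
rim-hook with the same tail and length as $Q(\pi)$. Let $h(0)$ be a formal
symbol greater than every rim-hook.

\begin{lemma}\label{lem:order}
Let $\sigma$ be an RPP, let $h$ be a rim-hook with tail $y$ and length $m$, and
let $x$ be the marked cell $D_\sigma^m\,y$. Then $h\le h(\sigma)$ if and only
if $\sigma$ has no ascent before $x$.
\end{lemma}

\begin{proof}
If $\sigma=0$, both statements hold. Otherwise let $v=x(\sigma)$. We must show
that $h\le h(\sigma)\iff x\tle v$. If $h$ and $h(\sigma)$ have different
columns, both sides just compare these columns. If they have the same column,
then $c(y)=c(v)+m$ and
\[
h\le h(\sigma)
\iff m\le\text{length of }Q(\sigma)
\iff \sigma(U_\sigma^m\,v)<\infty
\iff y\tle U_\sigma^m\,v
\iff x\tle v .
\]
The third equivalence holds because the finite entries on the diagonal of $y$
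are those weakly northwest of $y$. The fourth is Lemma~\ref{lem:adj}.
\end{proof}

\begin{lemma}\label{lem:asc}
Suppose that a rim-hook weakly inserts into an RPP $\sigma$ along a path $P$
with head $x$, and let $\pi=\sigma+P$.
\begin{enumerate}
\item[(a)] On the diagonal of $x$, the ascents of $\pi$ are those of $\sigma$
together with $x$.
\item[(b)] A marked diagonal that $P$ enters by a north step contains an ascent
of $\sigma$ and an ascent of $\pi$.
\item[(c)] On every other diagonal, $\sigma$ and $\pi$ have the same ascents.
\end{enumerate}
Consequently, $x=x(\pi)$ if and only if $\sigma$ has no ascent before $x$.
\end{lemma}

\begin{proof}
A marked cell $z$ can be an ascent of just one of $\sigma,\pi$ only if exactly
one of $z,\w z$ lies in $P$.

If $z\in P$ and $\w z\notin P$, then $z$ is an ascent of $\pi$, because
$\sigma$ is monotone. This happens exactly when $z=x$, or $z=\n u$ for a north
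step $u\to\n u$ of $P$.

If $\w z\in P$ and $z\notin P$, then $z$ is an ascent of $\sigma$, because
$\pi$ is monotone. The east neighbour of the tail is unmarked, so this happens
exactly when $z=\e u$ for a north step $u\to\n u$ of $P$.

The cells $\n u$ and $\e u$ lie on the same diagonal, which is not that of $x$.
This proves (a)--(c), and the last assertion follows from them.
\end{proof}

\section{Proof of the theorems}

\begin{proposition}\label{prop}
Let $\sigma$ and $\pi$ denote RPPs, and $h$ a rim-hook.
\begin{enumerate}
\item[(a)] If $h\le h(\sigma)$, then $h$ weakly inserts into $\sigma$. For
$\pi=h*\sigma$, the insertion path is $Q(\pi)$, and so $h(\pi)=h$.
\item[(b)] If $\pi\ne0$, then $\sigma=\pi-Q(\pi)$ is an RPP, $h(\pi)$ weakly
inserts into $\sigma$ with result $\pi$, and $h(\pi)\le h(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $h$ have tail $y$ and length $m$. Let $P$ be the path through
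$y,D_\sigma y,\dots,D_\sigma^m y=x$. Its entries are at most $\sigma(y)$, hence
finite. Since $\sigma(y)<\infty=\sigma(\e y)$, the cell $y$ is free, and by
\eqref{eq:free} so is $x$. The marked cell $\e\s x$ comes before $x$, so by
Lemma~\ref{lem:order} it is not an ascent. Therefore
\[
\sigma(\s x)=\sigma(\e\s x)>\sigma(x),
\]
and (D) holds. Moreover $\sigma(\s x)>0$, so $x$ lies in a positive column.
Every cell of $P$ is weakly east of $x$, is weakly south of $y$, and has a
finite entry. Thus $P$ lies in $\lambda$.

Now apply Lemma~\ref{lem:move}. By (M), $h$ weakly inserts along $P$. By
Lemmas~\ref{lem:order} and~\ref{lem:asc}, $x=x(\pi)$. By (U), the $U_\pi$-walk
from $x$ runs along $P$ and then steps to $\e y\notin\lambda$. So $P=Q(\pi)$.

(b) The path $Q(\pi)$ satisfies (U) by construction. By (M), $\sigma$ is
monotone. It vanishes on row $0$, so it is nonnegative and is an RPP, and
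$h(\pi)$ weakly inserts into it along $Q(\pi)$. By Lemma~\ref{lem:asc},
$\sigma$ has no ascent before $x(\pi)$. By (D), $x(\pi)=D_\sigma^m y$, where
$y$ and $m$ are the tail and length of $h(\pi)$. So Lemma~\ref{lem:order} gives
$h(\pi)\le h(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $h_1\le\dots\le h_t$ and put $\pi_{t+1}=0$. By Proposition~\ref{prop}(a)
and descending induction on $k$, the weak insertion $\pi_k=h_k*\pi_{k+1}$ is
defined, and
\begin{equation}\label{eq:inv}
h_k=h(\pi_k),\qquad \pi_{k+1}=\pi_k-Q(\pi_k).
\end{equation}
This proves (i). It also shows that $\pi_1$ determines the sequence, since
$\pi_k\neq0$ for $k\le t$. Conversely, start from any RPP and apply
Proposition~\ref{prop}(b) repeatedly. The sum of the entries drops each time,
so we reach $0$. The rim-hooks removed weakly increase, and inserting them
rebuilds the given RPP. This proves (ii).
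\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take the column order $\lambda_1\prec\dots\prec2\prec1$. Then the rim-hooks are
ordered lexicographically, and the marked cells are in content order. Let
$\pi\ne0$, and put $x=x(\pi)$, $P=Q(\pi)$ and $\sigma=\pi-P$. No ascent of
$\pi$ has content greater than $c(x)$.

Suppose that $u\in P$ and that $\e u$ is marked. Then $u$ is not the tail, by
\eqref{eq:ab}, and the step from $u$ is not north, by Lemma~\ref{lem:asc}(b).
So $\e u\in P$. As $\e u$ is not an ascent, $\pi(\e u)=\pi(u)$, and hence
$\sigma(\e u)=\sigma(u)$. This is (I3). By \eqref{eq:inv}, all the weak
insertions in Theorem~\ref{thm:B} are therefore insertions, which proves (i)
and (ii).

If $\e x$ is marked, we have just seen that $U_\pi x=\e x$, that is,
$\pi(\n x)<\pi(x)$. So $x$ is a candidate, and it is the first one because
every candidate is an ascent. The rule for $Q(\pi,x)$ differs from $U_\pi$ only
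by forcing an east step from $u$ when $\e u$ is marked, and $P$ takes these
steps anyway. Thus $Q(\pi,x)=Q(\pi)$, and (iii) is \eqref{eq:inv} for $k=1$.
\end{proof}

\section{Consequences}

\subsection*{Generating functions}
Inserting $h_{ij}$ adds $1$ to one entry on each diagonal of content
$a_j,\dots,b_i$. So Theorem~\ref{thm:A} gives Gansner's formula
\[
\sum_{\pi}\ \prod_{u\in\lambda}q_{c(u)}^{\pi(u)}
=\prod_{(i,j)\in\lambda}\frac1{1-q_{a_j}q_{a_j+1}\cdots q_{b_i}} .
\]
Setting every $q_k=q$ gives Stanley's formula, since $b_i-a_j+1$ is the hook
length of $(i,j)$. These are Theorems 2 and 1 of \cite{S1}.

\subsection*{The Hillman--Grassl correspondence}
Take the column order $1\prec2\prec\dots\prec\lambda_1$, and let $j$ be the
leftmost nonzero column of $\pi$. For $j'<j$, the diagonal of content $a_{j'}$
meets $\lambda$ only in zero columns, so it has no ascent. Hence $x(\pi)$ is
the bottom cell of column $j$. The path $Q(\pi)$ starts there, goes north on
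equal entries and east otherwise, and ends in some row $i$. We subtract it and
record $(i,j)$. This is the algorithm of \cite{HG}. So the two bijections,
whose relationship is asked about in \cite{S1}, are one algorithm run with
opposite orders of the columns.

\subsection*{Other column orders}
For $\lambda=(n,n)$ the $n!$ bijections of Theorem~\ref{thm:B} are all
different. Given $j<k$, let $\pi$ be $1$ on the cells $(2,p)$ with $p\ge j$ and
$(1,p)$ with $p\ge k-1$, and $0$ on the rest of $\lambda$. Its ascents are
$(2,j)$ and $(1,k-1)$, of contents $a_j$ and $a_k$. Extraction gives
$\{h_{1j},h_{2k}\}$ if $j\prec k$, and $\{h_{1k},h_{2j}\}$ if $k\prec j$. So
the bijection determines $\prec$. For this shape the family of \cite{De} is
indexed by the $2^n$ orientations of a path with $n+1$ vertices. For $n\ge4$,
Theorem~\ref{thm:B} therefore includes bijections outside that family.

\end{document}
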